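\documentclass[11pt]{article}
\usepackage{amsmath}
\numberwithin{equation}{section}
\newcommand{\ep}{\epsilon}
\newcommand{\E}{{\cal E}}
\newcommand{\Z}{{\bf Z}}
\begin{document}

\title{Black diholes without ring singularity:\\ the exact parameter domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain necessary and sufficient conditions for the absence of ring singularities in the
six-parameter class of equatorially symmetric two-soliton solutions to the Einstein-Maxwell
equations with positive total mass and two horizons, extreme or not. The ring-free domain
consists of three explicit sectors. For the four-parameter subclass of rotating magnetized
diholes this solves a problem raised by Cl\'ement, and shows that the known necessary
condition is not sufficient. We also find all the solutions of the class with non-rotating
horizons and a tensionless string. They depend on four parameters, and we give their exact
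ring-free range.
\end{abstract}

\section{Introduction}

Soliton methods produce stationary axisymmetric Einstein-Maxwell fields with several
horizons, but do not guarantee that the exterior region is regular. The axis between the
horizons may carry a conical singularity or a Misner string. These defects are governed by a
few constants (on the possibility of removing both, see \cite{hennig,HKWX}). More serious are
the naked rings on which the denominator of the Ernst potentials vanishes. To exclude them
one must show that two equations involving several square roots have no common solution in a
half-plane, a question which has mostly been treated numerically.

Extending the interpretation \cite{emparan} of the Bonnor solution \cite{bonnor} as a dihole,
and the study \cite{tale} of a ring-free rotating example, Cl\'ement \cite{C18} showed that
the four-parameter solutions of Manko et al.\ \cite{MMS} describe two co-rotating extreme
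black holes joined by a string. He examined the ring singularity in three subclasses,
obtaining in two of them only partial conditions, and found tensionless solutions depending
on one or two parameters. The ring-free domain of the full class was left as an open problem.
In \cite{C19} he gave a necessary condition valid for the full class, and proved it sufficient
for a two-parameter family with non-rotating horizons and a tensionless string.

These diholes belong to the six-parameter equatorially symmetric class of Manko, Mart\'\i n
and Ruiz \cite{MMR}, which also contains non-extreme black hole pairs. For one vacuum
subfamily \cite{MRRS}, the condition for the absence of an equatorial ring was obtained in
\cite{C20}. The most general analytical treatment known to us is that of Manko, Mej\'\i a,
Ramos and Ruiz \cite{MMRR}, who located the zeros of the denominator for a four-parameter
subfamily.

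We will determine here the ring-free domain of the whole six-parameter class, assuming only
that the total mass is positive and that there are two separate horizons. Below a simple
threshold in parameter space, it is enough to inspect the equatorial plane. Above it, a pair
of rings can lie off this plane, and we find exactly when this happens in the absence of
equatorial rings. We will also enlarge the balanced family of \cite{C19} from two to four
parameters.

In the next section the solutions are written in coordinates which remove all the square
roots. The horizons and string are described in section 3, and the criterion is stated and
proved in section 4. The following three sections apply it to the diholes of \cite{C18}, to
the vacuum solutions and to the tensionless solutions. The last section summarizes the results.

\section{The solutions}
\subsection{General form}

We write the Ernst potentials as
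\begin{equation}
\E=\frac{U-W}{F},\qquad \psi=\frac VF,\qquad F\equiv U+W .
\end{equation}
Up to a duality rotation, the solutions of \cite{MMR} are generated by the data
\begin{equation}\label{data}
U_0=z^2+2i\nu z+c,\qquad V_0=2qz-i\mu,\qquad W_0=2hz-iB
\end{equation}
on the upper part of the axis, with six real parameters. There are two separate horizons when
the even quartic $|U_0|^2+|V_0|^2-|W_0|^2$ has real non-zero roots. We choose the unit of
length $\kappa$ so that these are $\pm z_+$ and $\pm z_-$, with
\begin{equation}
z_\pm=1\pm\ep,\qquad 0\le\ep<1 .
\end{equation}
The horizons are the rods $z_-\le|z|\le z_+$, and are extreme for $\ep=0$. In terms of
\begin{equation}
\sigma=1+\ep^2,\qquad d=h^2-q^2-\nu^2,\qquad \delta=1-d,
\end{equation}
this choice amounts to
\begin{equation}\label{cons}
c=2d-\sigma,\qquad \mu^2-B^2=4\delta(d-\ep^2).
\end{equation}
We shall also use
\begin{equation}\label{lam}
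\lambda=\nu c-hB+q\mu,\qquad s=1+h,\qquad T=\delta^2+\nu\lambda .
\end{equation}
The total mass, electric charge and angular momentum are $M=2\kappa h$, $Q=2\kappa q$ and
$J=\kappa^2(B+4h\nu)$. We assume $h>0$. Complex conjugation reverses the signs of
$(\nu,B,\mu,\lambda)$, so we may and will take $\nu\ge0$.

By equatorial symmetry it is enough to consider the quadrant $\rho\ge0$, $z\ge0$ of the Weyl
coordinates. Let $r(\alpha)=\sqrt{\rho^2+(z-\alpha)^2}$ and
$X_\pm=[r(z_\pm)+r(-z_\pm)]/2$. For $\ep>0$ we define three functions $x,y,p$ by
\begin{equation}\label{xyp}
X_\pm=x(1\pm\ep p),\qquad z/X_\pm=y(1\mp\ep p).
\end{equation}
Subtracting the two relations $X_\pm^2+z_\pm^2z^2/X_\pm^2=\rho^2+z^2+z_\pm^2$ gives
\begin{equation}\label{surf}
px^2+\Delta y^2=1,\qquad \Delta\equiv(1-p)(1-\ep^2p).
\end{equation}
The semi-major axis $X$ of the ellipse with foci $\pm\alpha$ through a given point is
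non-decreasing in $\alpha$, while $X/\alpha$ is non-increasing. Together with $X_+\ge z_+$
and $X_-\ge z$, this gives
\begin{equation}\label{range}
0\le p\le1,\qquad (1+\ep p)x\ge z_+,\qquad 0\le(1+\ep p)y\le1 .
\end{equation}
In particular $x\ge1$, $x\ge z_+y$ and $px^2\le1$. The boundary of the quadrant consists of
the outer axis $p=0$, the horizon $x=z_+y$, the string $p=1$ and the equator $y=0$.

For $\ep=0$, $x$ and $y$ are the prolate spheroidal coordinates and $p=(1-y^2)/(x^2-y^2)$.
Relations (\ref{surf}) and (\ref{range}) still hold. The point $x=y=1$ is then understood to
be resolved into the horizon $0\le p\le1$, as in \cite{KH,C18}.

Let us put
\begin{gather}
\zeta=1-dp,\qquad j=d\zeta-\nu\lambda p,\qquad n=\zeta-pj=\zeta^2+\nu\lambda p^2,\nonumber\\
u=x^2-(\sigma-2\ep^2p)y^2,\qquad w=px^2+(2-\sigma p)y^2,\\
\xi_0=x\zeta+i\lambda py,\qquad \xi_1=y\zeta+i\nu px .\nonumber
\end{gather}
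We show in the Appendix that the solution with axis data (\ref{data}) is
\begin{equation}\label{UVW}
U=\zeta u+jw+2ixy(\nu\Delta+\lambda p),\quad V=2q\xi_0-i\mu\xi_1,\quad W=2h\xi_0-iB\xi_1 .
\end{equation}
The metric is \cite{RMM}
\begin{equation}\label{metric}
ds^2=-\frac f{|F|^2}(dt-\omega\,d\varphi)^2
+|F|^2\left[\frac{d\rho^2+dz^2}{\Pi}+\frac{\rho^2}f\,d\varphi^2\right],
\end{equation}
where $f=|U|^2+|V|^2-|W|^2$, and $\Pi$ is the product of the four distances $r(\pm z_+)$,
$r(\pm z_-)$. The function $\omega$ will not be needed.

We call a solution \emph{ring-free} if $F$ has no zero in the closed quadrant, horizon and
string included. A zero with $\rho>0$ is always a true singularity, even if $U$, $V$ and $W$
vanish together. Indeed $-\rho^2$ is the determinant of the scalar products of the two Killing
vectors, and the scalar $|\nabla\rho|^2=\Pi/|F|^2$ diverges there, at finite distance.

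\subsection{Three identities}

From (\ref{surf}) one finds
\begin{gather}
w=1+(1-\ep^2p^2)y^2=2-pu,\qquad u-\ep w=(1-\ep p)(x^2-z_+^2y^2),\label{uw}\\
\Gamma\equiv(x^2-z_+^2y^2)(x^2-z_-^2y^2)=u^2-4\ep^2y^2 .\label{Gam}
\end{gather}
By (\ref{range}), $w\le2/(1+\ep p)$, and so
\begin{equation}\label{bounds}
1\le w\le2,\qquad z_+w\le2x,\qquad u\ge0,\qquad 0\le\Gamma\le x^4 .
\end{equation}
The denominator is $F=R+iyI$, with
\begin{align}
R&=\zeta S+\nu p(Bx-\lambda w),\qquad S\equiv u+dw+2hx,\label{R}\\
I&=2\nu x\Delta+2(x+h)\lambda p-B\zeta .\label{I}
\end{align}
On the equator $p=1/x^2$ and $F=P(x)/x^2$, where
\begin{equation}\label{P}
P(x)=x^4+2hx^3+(B\nu-2hd)x-d^2-\nu\lambda .
\end{equation}

Equation (\ref{uw}) gives $pS=2+2hpx-w\zeta$. Using this and (\ref{surf}) in
(\ref{R}) and (\ref{I}), we obtain the first identity,
\begin{equation}\label{id1}
\zeta R+\nu pxI=nS+2\nu p\Delta L,\qquad L\equiv\nu x^2-\lambda y^2 .
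\end{equation}
Similarly $pR=2\zeta(1+hpx)+B\nu p^2x-nw$. Since $(d^2+\nu\lambda)p^2=n+1-2\zeta$,
comparison with (\ref{P}) gives the second identity,
\begin{equation}\label{id2}
pR=p^2P(x)+y^2\left[\Delta(1+px^2+2hpx)-(1-\ep^2p^2)n\right].
\end{equation}
The third one is
\begin{equation}\label{id3}
f=n^2\Gamma-4p\Delta L^2 .
\end{equation}
It extends to $\ep>0$ the factor structure known in the extreme case \cite{perjes,MMS}. To
prove it, note that (\ref{cons}) and (\ref{lam}) imply
\[
|W|^2-|V|^2=4x^2(\zeta j+\nu^2\Delta)+4y^2\left[\lambda^2p+(j-\zeta)(j-\ep^2\zeta)\right].
\]
Therefore $f$ is the sum of the two expressions
\begin{gather*}
(\zeta u+jw)^2-4x^2\zeta j-4y^2(j-\zeta)(j-\ep^2\zeta)=(\zeta-pj)^2\Gamma,\\
4x^2y^2(\nu\Delta+\lambda p)^2-4(\nu^2\Delta x^2+\lambda^2py^2)(px^2+\Delta y^2)=-4p\Delta L^2 .
\end{gather*}
In the first line the coefficients of $\zeta^2$, $\zeta j$ and $j^2$ agree by (\ref{uw}) and
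(\ref{Gam}).

\subsection{Special cases}

a) \underline{$\ep=q=0$}. These are the diholes of \cite{MMS,C18}. Multiplying (\ref{UVW}) by
$x^2-y^2$ gives the potentials of \cite{C18}, with $m=2h$, $mb=B$, $\overline\mu=-\mu$ and the
same $\nu$, $\lambda$, $d$, $\delta$.

b) \underline{$q=\mu=0$}. This is the equatorially symmetric double Kerr-NUT solution \cite{KN}.

c) \underline{$\nu=q=0$}. This is the family studied in \cite{MMRR}. It contains the Bonnor
class of \cite{C18} ($\ep=0$) and the gravimagnetic dipole \cite{MRRS,C20} ($\mu=0$).

\section{Horizons and string}

On the outer axis $y=1$, $x=z\ge z_+$, and
\begin{equation}\label{axis}
F=A(z)+i(2\nu z-B),\qquad A(z)\equiv z^2+2hz+c .
\end{equation}
Let $\Z=(U,V,W)$, and denote by $\Z_+$, $F_+$, $A_+$, $L_+$ the values at the outer pole
$z=z_+$, $p=0$. In particular
\begin{equation}\label{Aplus}
A_+=2(\ep+hz_++d)=2(sz_+-\delta),\qquad L_+=\nu z_+^2-\lambda .
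\end{equation}

On the horizon $y=1/(1+\ep p)$, $x=z_+y=(z_++z)/2$, $w=2y$ and $u=2\ep y$, so that
\begin{equation}\label{Sf}
S=A_+y,\qquad f=-4p\Delta y^4L_+^2 .
\end{equation}
Thus $\partial_t$ is null on the horizon, which is then non-rotating, if and only if $L_+=0$.
We also have there $\xi_0=z_+\xi_1-ipyL_+$ and $U=2y[\ep\zeta+j+ix(\nu\Delta+\lambda p)]$.
With the help of $\Delta+pz_+^2=(1+\ep p)^2$, these combine into
\begin{equation}\label{Zh}
\Z=\xi_1\Z_+-2ipyL_+\,(x+i\nu,\,q,\,h),
\end{equation}
where $\Z_+=\big(2(\ep+d+i\nu z_+),\,2qz_+-i\mu,\,2hz_+-iB\big)$. The vector $\Z_+$ is null
for the Hermitian product $\langle\Z,\Z'\rangle=UU'^*+VV'^*-WW'^*$, and (\ref{Zh}) yields
\begin{equation}\label{prod}
\langle\Z,\Z_+\rangle=-2pyL_+\left(\nu z_+z-\lambda+2i\ep x\zeta\right).
\end{equation}

On the string $x=p=1$, $z=(1-\ep^2)y$ and $n=T$, while $I$ takes the constant value
\begin{equation}\label{D}
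D\equiv2s\lambda-B\delta .
\end{equation}
By (\ref{id3}), $f/\Pi=T^2/(1-\ep^2)^2$ on the string. For $T\neq0$ the deficit angle in the
global frame is therefore $2\pi(1-\alpha_S)$, with
\begin{equation}\label{aS}
\alpha_S=(1-\ep^2)/|T| .
\end{equation}

As stressed in \cite{C18}, this differs in general from the deficit angle $2\pi(1-\alpha_H)$
of the horizon at its inner pole. For $\ep>0$, constancy of the surface gravity means that
$g_{zz}g_{\varphi\varphi}$ is constant on the horizon, where
$1/g_{zz}=(z_+^2-z^2)(z^2-z_-^2)/|F|^2$. The total angle around a pole is then proportional to
$|\partial_z(1/g_{zz})|$. The outer pole lies on a regular axis, so $\alpha_H$ is the ratio of
the values of this derivative at $z_-$ and $z_+$. Using (\ref{Zh}),
\begin{equation}\label{aH}
\alpha_H=\frac{(1-\ep^2)|F_+|^2}{|(\delta+i\nu z_+)F_+-2iL_+(s+i\nu)|^2}\,.
\end{equation}
For $\ep=0$ this is the expression found in \cite{C18}. For $L_+=0$ it reduces to (\ref{aS}).

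\section{Absence of ring singularity}

The quartic $P$ is convex for $x>0$. Let $x_m$ be its minimum point on $[1,\infty)$. Thus
$x_m=1$ if $P'(1)\ge0$, and otherwise $x_m$ is the only positive root of the cubic $P'$. When
$\delta\ge sz_+$, that is $A_+\le0$, let
\begin{equation}
z_0=\sqrt{h^2-c}-h\ \ge z_+
\end{equation}
be the positive root of $A$. Our main result is the following.

\medskip\noindent{\bf Criterion.} \emph{Let $h>0$, $\nu\ge0$ and $0\le\ep<1$. The solution is
ring-free if and only if its parameters belong to one of the three sectors}
\begin{equation}\label{crit}
\begin{array}{rlll}
{\rm I}:& \delta<sz_+,& & P(x_m)>0;\\[2pt]
{\rm II}:& \delta\ge sz_+,& B>2\nu z_0,& P(1)>0;\\[2pt]
{\rm III}:& sz_+\le\delta<2s,\quad& D>0,& P(1)>0 .
\end{array}
\end{equation}
\emph{In sector I, $x_m$ may be replaced by $1$ whenever $\delta>0$.}
\medskip

We first treat the equator, then show that each sector is ring-free, and finally that there
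are no other ring-free solutions.

\subsection{The equatorial plane}

There is no zero of $F$ on the equator if and only if
\begin{equation}\label{eq}
P(x)>0\quad\mbox{for all }x\ge1,
\end{equation}
that is $P(x_m)>0$. Write
\begin{equation}\label{Kg}
P=(x^2-1)K+g,\qquad K=(x+h)^2-q^2-\nu^2,\qquad g=\delta K+\nu(Bx-\lambda).
\end{equation}
We note that $K(1)=2s-\delta$, and that
\begin{equation}\label{DT}
\nu D=K(1)\,T-\delta P(1).
\end{equation}
The constants $Y_\pm=\delta(h\pm q)+\nu(B\pm\mu)/2$ satisfy $Y_+Y_-=\delta(\delta-T)$ by
(\ref{cons}) and (\ref{lam}). Hence
\begin{equation}\label{fact}
g=\delta x^2+(Y_++Y_-)x+\delta-T,\qquad \delta g=(\delta x+Y_+)(\delta x+Y_-).
\end{equation}

\emph{If $\delta>0$, both factors in (\ref{fact}) are positive at any $x\ge1$ where $K\ge0$
and $g>0$.} Otherwise both would be negative, so that
$0\le\delta(x+h\pm q)<-\nu(B\pm\mu)/2$. Multiplying these two inequalities would give
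\[
\delta^2\nu^2\le\delta^2[(x+h)^2-q^2]<\nu^2\delta(\ep^2-d)\le\delta^2\nu^2,
\]
which is absurd.

Applying this at $x=1$, we see that for $0<\delta\le2s$ the condition $P(1)>0$ implies
(\ref{eq}). This covers sector III and the part $\delta>0$ of sector I. In sector II we have
$B>0$ and $d<0$, so that $P$ is increasing. Thus (\ref{eq}) holds in all three sectors.

Now assume (\ref{eq}), and suppose that $F=0$ at a point with $p>0$ and $y>0$. There $R=I=0$,
so that (\ref{id2}) and (\ref{id1}) give
\begin{equation}\label{zero}
n>0,\qquad nS=-2\nu p\Delta L .
\end{equation}
In particular, at such a point,
\begin{equation}\label{star}
S>0\quad\Longrightarrow\quad \lambda>\nu x^2>0 .
\end{equation}

\subsection{The first sector}

Here $A_+>0$, so that $F\ne0$ on the outer axis. By (\ref{uw}) and (\ref{bounds}),
\begin{equation}
S=(1-\ep p)(x^2-z_+^2y^2)+h(2x-z_+w)+\tfrac12A_+w>0
\end{equation}
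everywhere. Suppose that $F$ has a zero with $p>0$, $y>0$.

Consider first $d\ge0$. At the zero $f=|V|^2\ge0$, so (\ref{id3}) and (\ref{zero}) give
\[
S^2\le\nu^2p\Delta\Gamma\le\nu^2px^4\le\nu^2x^2 .
\]
This is impossible, because $d\ge0$ implies both $S\ge2hx$ and $\nu\le h$.

For $d<0$ we put, here and below,
\begin{equation}
e=-d,\qquad \ell=\sqrt{q^2+\nu^2}=\sqrt{h^2+e},\qquad x_0=\ell-h .
\end{equation}
Thus $x_0$ is the positive root of $K$, and $x_0^2+2hx_0=e$. We have $\zeta\ge1$, $c<0$ and
\begin{equation}\label{Bmu}
B^2-\mu^2=4(1+e)(\ep^2+e)>4e^2 .
\end{equation}
So $|B|>|\mu|$, and (\ref{lam}) shows that
\begin{equation}\label{lamB}
B>0\quad\Longrightarrow\quad\lambda<x_0B .
\end{equation}

At the supposed zero $\lambda>0$ by (\ref{star}), and then $I=0$ requires $B>0$. The
condition $A_+>0$ gives $e<hz_++\ep\le hz_++z_+^2/4$, whence $x_0<z_+/2$. By (\ref{lamB}) and
(\ref{bounds}) we get $\lambda w<Bx$, so that $R>0$ by (\ref{R}). This contradiction shows
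that sector I is ring-free.

\subsection{The second sector}

In the remainder of this section $\delta\ge sz_+$, that is
\begin{equation}\label{ebig}
e\ge hz_++\ep .
\end{equation}
Then $z_+^2\nu^2\le z_+^2(h^2+e)\le(e-\ep)^2+ez_+^2=(1+e)(\ep^2+e)$, and (\ref{Bmu}) gives
\begin{equation}\label{Bbig}
|B|\ge2\nu z_+,\qquad B\ne0 .
\end{equation}

Let $B>0$ and $\hat x=x+h$. Using (\ref{lam}) and (\ref{surf}), we rewrite (\ref{I}) as
\begin{gather}
I=\Delta y^2(2\nu x-B)+2\nu p\left[x(x^2-\sigma+\ep^2p)-\hat x(\sigma+2e)\right]-pN,\label{I2}\\
N\equiv B(\hat x^2+\ell^2)-2\hat xq\mu>0 .\nonumber
\end{gather}
The inequality $(Ba-\mu b)^2\ge(B^2-\mu^2)(a^2-b^2)$ and (\ref{Bmu}) give
\[
N^2\ge4e^2\left[(\hat x^2-\ell^2)^2+4\nu^2\hat x^2\right],
\]
so that $N\ge4\nu e\hat x$. The last two terms of (\ref{I2}) thus add up to at most
$2\nu p[x(x^2-1)-\hat x(\sigma+4e)]$, and for $\nu=0$ they equal $-pN$. We conclude that
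\begin{equation}\label{Ineg}
I<0\qquad\mbox{if}\quad p>0,\quad 2\nu x\le B,\quad x^2\le\sigma+4e .
\end{equation}
On the horizon and the string $x\le z_+$, and $z_+^2=\sigma+2\ep\le\sigma+4e$. By (\ref{Bbig}),
\begin{equation}\label{Dneg}
B>0\quad\Longrightarrow\quad I<0\ \mbox{ on the horizon for }p>0,\quad\mbox{and}\quad D<0 .
\end{equation}

Assume now that the parameters lie in sector II. On the outer axis ${\rm Re}\,F$ vanishes only
at $z_0$, where ${\rm Im}\,F<0$. Suppose that there is a zero with $p>0$, $y>0$. Since $d<0$,
$w\le2$ and $u\ge x^2-\sigma$, we have $S\ge A(x)=x^2+2hx-\sigma-2e$. By (\ref{Ineg}) only two
cases remain.

If $x^2>\sigma+4e$, then $S>0$ and $x>2\sqrt e>wx_0$. So $R>0$ by (\ref{R}) and (\ref{lamB}).

If $2\nu x>B$, then $x>z_0$, so that $S\ge A(x)>0$ and $\lambda>\nu x^2$ by (\ref{star}).
Since $\Delta-\zeta\ge-p(\sigma+e)$,
\[
I>2\nu x(\Delta-\zeta)+2\nu p\hat xx^2\ge\nu px\left[A(x)+x^2-\sigma\right]>0 .
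\]
Both cases are contradictory, so sector II is ring-free.

\subsection{The third sector}

Here $D>0$, so $B<0$ by (\ref{Dneg}), and $I>0$ on the outer axis. For $p>0$ we use
$2s\lambda>-|B|\delta$ and $\zeta\ge p(x^2+e)$ in (\ref{I}), and obtain
\begin{equation}
I>|B|\,p\left[x^2+e-\frac{\delta(x+h)}s\right]=|B|\,p\,(x-1)\left(x+1-\frac\delta s\right)\ge0,
\end{equation}
because $\delta<2s$. So ${\rm Im}\,F$ vanishes only on the equator, and sector III is ring-free.

\subsection{Rings off the equatorial plane}

We now prove the converse. A ring-free solution satisfies (\ref{eq}), so for $\delta<sz_+$ it
belongs to sector I. For $\delta\ge sz_+$, three possibilities must be ruled out.

a) \underline{$B<0$, $D>0$, $\delta\ge2s$}. This is incompatible with (\ref{eq}). Indeed
$K(1)\le0$, so $x_0\ge1$, and (\ref{DT}) forces $T<0$. On $[1,x_0]$ we have $K\le0$, hence
$g\ge P>0$. The two factors in (\ref{fact}) are positive at $x_0$, and therefore also at $1$,
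so that $Y_\pm>-\delta$. As $Y_+Y_-=\delta(\delta-T)>\delta^2$, both $Y_\pm$ must be positive.
This means $\delta(h\pm q)>\nu|B\pm\mu|/2$, and on multiplying we get
\[
\delta(\nu^2-e)>\nu^2(\ep^2+e),\qquad\mbox{or}\qquad (1-\ep^2)\nu^2>e(1+e).
\]
But $\nu^2\le h^2+e\le e(1+e)$ by (\ref{ebig}).

b) \underline{$0<B\le2\nu z_0$}. On the outer axis $F$ is real only at $z=B/2\nu$, which lies
in $[z_+,z_0]$ by (\ref{Bbig}), and there $F\le0$. Above this point ${\rm Im}\,F>0$. By
(\ref{axis}) and (\ref{Dneg}), ${\rm Im}\,F<0$ on the rest of the half-line $\rho=0$, $z>0$,
horizon and string included.

So $F$ never takes a positive value on this half-line. If $F$ had no zero, its argument would
start from $0^+$ at infinity, remain in $(0,2\pi)$, and tend to $2\pi$ at the origin. It would
then stay equal to $2\pi$ along the equator. Now the quadrant with its point at infinity is a
closed disc, on which $F/x^2$ is continuous, with the value $1$ at infinity. A continuous
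function which winds once around zero along the boundary of a disc must vanish inside. Hence
$F$ has a zero.

c) \underline{$B<0$, $D\le0$}. Here $\lambda<0$ by (\ref{D}), so $L_+>0$. On the outer axis
${\rm Im}\,F>0$. We claim that $F$ takes no positive value on the horizon either.

Suppose that $F>0$ at a horizon point, necessarily with $p>0$. The vector $F\Z_+-F_+\Z$ has
opposite first and third components, so its Hermitian square is non-negative:\footnote{For two
null vectors this is the familiar bound on Cartan's angular invariant \cite{goldman}.}
\begin{equation}\label{cartan}
|F_+|^2f-2F\,{\rm Re}\left(F_+\langle\Z,\Z_+\rangle\right)\ge0 .
\end{equation}
Here $f\le0$ by (\ref{Sf}), while (\ref{prod}) gives
\[
{\rm Re}\left(F_+\langle\Z,\Z_+\rangle\right)
=2pyL_+\left[-A_+(\nu z_+z-\lambda)+2\ep x\zeta\,(2\nu z_+-B)\right]\ge0 .
\]
Both terms of (\ref{cartan}) must therefore vanish, which requires $\Delta=0$ and $A_+=0$. But
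then $S=0$ by (\ref{Sf}), and (\ref{id1}) with $I=0$ gives $F=0$. This proves the claim.

If $D=0$, $F$ is real on the string, positive at the origin and non-positive at the inner
pole, so it vanishes on the string. If $D<0$, then ${\rm Im}\,F<0$ on the string for $z>0$, and
the winding argument of case b) applies. This completes the proof of the criterion.

When the inequality $B\le2\nu z_0$ in b), or $D\le0$ in c), is strict, $F$ has no zero on the
boundary of the quadrant. (In case c), a zero on the horizon with $0<p<1$ is excluded by
$f<0$.) The solution then has at least one pair of rings with $\rho>0$, mirror images of each
other, although its equatorial plane is free of them.

\section{The extreme magnetized class of solutions}

Take $\ep=q=0$, so that $h=m/2$, $B=mb$, $\delta=1+\nu^2-h^2$ and $c=d-\delta$. The parameters
$(h,\nu,B)$ are restricted only by the reality of $\mu$, that is $B^2+4d\delta\ge0$. For
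$\nu=0$ the criterion gives $m<2$, as found in \cite{C18}. For $\nu>0$,
\begin{gather*}
P(x)=(x^2-d)K(x)+B\nu(x+h)-\nu^2c,\\
P(1)=\delta s^2+B\nu s-d\nu^2,\qquad D=2s\nu c-B(s^2+\nu^2).
\end{gather*}
All the conditions are thus bounds on $B$. Define
\begin{equation}
\begin{aligned}
B_0&=\max_{x\ge1}\frac{\nu^2c-(x^2-d)K(x)}{\nu(x+h)},&\qquad
B_1&=\frac{d\nu^2-\delta s^2}{\nu s},\\
B_2&=\frac{2s\nu c}{s^2+\nu^2},&
B_3&=2\nu\left(\sqrt{1+2\nu^2-h^2}-h\right).
\end{aligned}
\end{equation}
For $B=B_1$ one has $P(1)=0$ and $sP'(1)=4s^2+\nu^2-\delta^2$. By convexity, $B_0=B_1$ if
$\delta^2\le4s^2+\nu^2$, and $B_0>B_1$ otherwise. In sector II the condition $P(1)>0$ is
automatic. The ring-free domain asked for in \cite{C18} is therefore
\begin{equation}\label{table}
\begin{array}{ll}
B>B_0&\mbox{for }\ \delta<-\sqrt{4s^2+\nu^2},\\[2pt]
B>B_1&\mbox{for }\ -\sqrt{4s^2+\nu^2}\le\delta<s,\\[2pt]
B_1<B<B_2\ \mbox{ or }\ B>B_3\qquad&\mbox{for }\ s\le\delta<2s,\\[2pt]
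B>B_3&\mbox{for }\ \delta\ge2s .
\end{array}
\end{equation}

The window in the third line is never empty. Indeed $K(1)=s^2-\nu^2>0$ there, and for $B=B_1$
one finds $sT=\delta K(1)+\nu^2>0$, so that $D>0$ by (\ref{DT}). Moreover $\mu$ is real
throughout the window, because $B_2<0$ and
\[
B_2^2+4d\delta=1-\frac{c^2K(1)^2}{(s^2+\nu^2)^2},\qquad s^2+\nu^2-|c|K(1)=2(s-\delta)^2\ge0 .
\]

The necessary condition of \cite{C19} is $B\ge B_1$. Apart from the case of equality, where
$F$ vanishes at the centre of the string, it is sufficient in the second line of
(\ref{table}). It is not sufficient in general. In the first line, the solutions with
$B_1<B<B_0$ have two concentric equatorial rings. For an example of the other kind take $m=2$,
$\nu=2$, $B=7$, for which $\mu^2=1$. Then $P=x^4+2x^3+20x+33$ is positive for $x\ge1$, but
$B<B_3=8\sqrt2-4$, so there are rings off the equatorial plane.

The two cases left undecided in \cite{C18} are now settled. The neutral class $m+2d=0$
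corresponds to $\delta=s$, where $B_3=-B_2=2\nu$. It is ring-free if and only if
\begin{equation}
\frac{mb}{2\nu}>1\qquad\mbox{or}\qquad-1-\frac2{m(m+2)}<\frac{mb}{2\nu}<-1 .
\end{equation}
The second range was only a candidate in \cite{C18}. The static class $\lambda=\nu>0$ has
$\delta\ge0$ and $B\le0$, hence $D>0$ and $T>0$. If $P(1)>0$, then (\ref{DT}) gives
$\delta<2s$, and the solution belongs to the second or third line of (\ref{table}). So the
necessary condition $P(1)>0$ given for this class in \cite{C18} is also sufficient.

\section{The vacuum class of solutions}

For $q=\mu=0$ and any $\ep$, the solution is ring-free if and only if $0<\delta<sz_+$, or
\begin{equation}\label{vac}
h^2-1<\nu^2<(h+1)(h+\ep).
\end{equation}
Sectors II and III thus exist only in the presence of an electromagnetic field.

To see this, note that now $B^2=4\delta e'$ with $e'=\ep^2-d<\delta$, and that
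$\delta P(1)=(\delta s+\nu B/2)^2$. So $P(1)\le0$ for $\delta<0$, while
$P(1)=-(1-\ep^2)\nu^2$ for $\delta=0$. For $0<\delta<2s$ we have $\nu<s$, hence
$\nu|B|<2\delta s$ and $P(1)>0$. Sector I is therefore given by (\ref{vac}).

Let now $\delta\ge sz_+$. If $B>0$, put $z_*=B/2\nu\ge z_+$. At this point of the axis
$|U_0|^2-|W_0|^2=A(z_*)A(-z_*)\ge0$. Since $e\ge\ep$,
\[
z_*^2=\frac{(1+e)(\ep^2+e)}{h^2+e}<\sigma+2e,
\]
so $A(-z_*)<0$. Hence $A(z_*)\le0$, and sector II is empty. If $B<0$ and $\delta<2s$, then
\[
D=2\big(s\sqrt\delta-\nu\sqrt{e'}\big)\big(s\sqrt{e'}-\nu\sqrt\delta\big).
\]
The first factor is positive, and $s^2e'-\nu^2\delta=\ep^2s^2-(e-h)^2\le0$. So sector III is
also empty.

For the gravimagnetic dipole ($\nu=0$), (\ref{vac}) reduces to $h<1$. This is the condition
shown in \cite{C20} to exclude an equatorial ring, and we see that it excludes all rings.

\section{The tensionless classes of solutions}

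The ring-free solutions without conical singularity in the global frame, or in the horizon
frame, are the points of (\ref{crit}) where (\ref{aS}), or (\ref{aH}), equals one. We work
out two cases.

\subsection{The Bonnor class}

For $\nu=q=0$ we have $P=(x-h)(x+h)^3$, and the solution is ring-free if and only if $h<1$.
For $h>1$ the three potentials vanish together on the circle $x=h$, $y=0$. This circle was
discarded in \cite{MMRR}, because a common factor cancels from the equatorial values of $\E$.
It is nevertheless singular, by the remark following (\ref{metric}).

In this class $L_+=hB$ and $A_+=2s(h+\ep)$, and the denominator of (\ref{aH}) is
$\delta^2A_+^2+s^4B^2$. So $\alpha_H=1$ for
\begin{equation}
B^2=\frac{4s^2(h+\ep)^2(1-\ep^2-\delta^2)}{s^4-1+\ep^2}\,.
\end{equation}
Both $B$ and $\mu$ are real at least for $\ep\le h<1$. This is a three-parameter ring-free
family, which reduces for $\ep=0$ to the two-parameter subclass $b=b_c(m)$ of \cite{C18}.

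\subsection{The static class}

When the horizons do not rotate, $\lambda=\nu z_+^2$, the two frames coincide and the tension
is unambiguous. With $\eta\equiv1-\ep^2$, it vanishes for
\begin{equation}\label{bal}
T=\delta^2+z_+^2\nu^2=\eta .
\end{equation}
The point $\ep=0$, $\delta=1$ gives the Israel-Wilson-Perj\'es pairs \cite{IWP}, which are
ring-free since $P=x^3(x+2h)$. Otherwise $d>0$. The relations $h^2-q^2=d+\nu^2$,
$hB-q\mu=-2\nu(\delta+\ep z_+)$ and (\ref{cons}) then have the general solution, up to the sign
of the Maxwell field,
\begin{equation}\label{fam}
h\pm q=h_0\exp(\pm\chi),\qquad
B\pm\mu=\frac2{h_0}\left[-\nu(\delta+\ep z_+)\pm\sqrt\Xi\right]\exp(\pm\chi).
\end{equation}
Here $h_0=\sqrt{d+\nu^2}$, the real number $\chi$ is the parameter of a Harrison
transformation \cite{harrison}, with $Q/M=\tanh\chi$, and
\begin{equation}
\Xi=\nu^2(\delta+\ep z_+)^2+h_0^2\delta(\eta-\delta)=2\delta(\eta-\delta)+\eta\ep^2
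\end{equation}
must be non-negative. The four parameters are $(\kappa,\ep,\delta,\chi)$.

Since $\delta<1$, only sector I is relevant. From (\ref{fact}) and (\ref{fam}),
\begin{equation}
P(1)=2\delta-\eta+Y_++Y_-,\qquad
Y_\pm=\frac{\delta d-\ep z_+\nu^2\pm\nu\sqrt\Xi}{h_0}\,\exp(\pm\chi),
\end{equation}
with $Y_+Y_-=\delta(\delta-\eta)$. There are three cases.

If $\delta\le0$, both $Y_\pm$ are non-positive, and $P(1)<0$.

If $0<\delta<\eta$, then $Y_+>0>Y_-$. By (\ref{fact}), $P(1)>0$ is equivalent to
$Y_->-\delta$, that is to $Y_+>\eta-\delta$.

If $\delta\ge\eta$, then $z_+^2\nu^2\le\delta d$ by (\ref{bal}). So $Y_+>0$, $Y_-\ge0$, and
$P(1)>0$ for all $\chi$.

The solutions (\ref{fam}) are therefore real and ring-free if and only if
\begin{equation}\label{balreg}
0<\delta\le\delta_{\max}\equiv\frac{\eta+\sqrt{1-\ep^4}}2,\qquad
\left(\delta d-\ep z_+\nu^2+\nu\sqrt\Xi\right)\exp\chi>h_0(\eta-\delta).
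\end{equation}
The upper bound expresses $\Xi\ge0$. It also ensures that $\nu$ is real, because
$\delta_{\max}\le\sqrt\eta$.

For $\ep=\chi=0$ the last inequality becomes
$\delta+\sqrt{2\delta(1+\delta)}>\sqrt{(1-\delta)(2+\delta)}$, and we recover the family of
\cite{C19} with its bound $m<m_{\max}\simeq2.506$. For every $\ep>0$, the whole interval
$\eta\le\delta\le\delta_{\max}$ is ring-free for all $|Q|<M$. Its endpoint
$\delta=\delta_{\max}$ with $Q=0$ is a vacuum solution. This differs from the tensionless
gravimagnetic dipole of \cite{C20}, whose horizons rotate.

\section{Summary and discussion}

We have found the exact ring-free domain (\ref{crit}) of the equatorially symmetric two-soliton
Einstein-Maxwell fields with positive mass and two horizons. For $\delta<(1+h)(1+\ep)$ the
absence of equatorial rings implies the absence of all rings. Beyond this threshold one more
inequality is needed, which is read off either on the outer axis or on the string. The result
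takes the form (\ref{table}) for the rotating magnetized diholes, and (\ref{vac}) in vacuum.
The ring-free solutions with non-rotating horizons and no string tension are the
Israel-Wilson-Perj\'es pairs and the four-parameter family (\ref{fam}), (\ref{balreg}).

We have not imposed $\omega=0$ between the horizons. As in \cite{C18,C19,C20}, the tensionless
solutions therefore keep in general a finite Misner string, surrounded by closed timelike
curves, and are not equilibria with a regular axis. We have also not counted the rings outside
the domain (\ref{crit}). Negative total mass, hyperextreme sources and unequal black holes are
not covered by our proof. For unequal black holes, a substitute would be needed for the
identity (\ref{id2}), which compares each point with a point of the equatorial plane.

\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix: Computation of the potentials}

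We start from the determinant formula of Ruiz, Manko and Mart\'\i n \cite{RMM}, whose
two-soliton case is reproduced in \cite{SHR}. Let the axis values of the Ernst potentials be
\[
\E_0(z)=1+\sum_{l=1}^2\frac{e_l}{z-\beta_l},\qquad\psi_0(z)=\sum_{l=1}^2\frac{f_l}{z-\beta_l}.
\]
Denote by $(a\,|\,\phi)$ the row made of the number $a$, followed by the values of
$\phi(\alpha)$ at the four points $\alpha=\pm z_+,\pm z_-$. Then $\E=E_+/E_-$, where $E_\pm$ is
the $5\times5$ determinant with rows
\begin{equation}
(1\,|\,1),\qquad\Big(\pm1\,\Big|\,\frac{r(\alpha)}{\alpha-\beta_l}\Big),\qquad
\Big(0\,\Big|\,\frac{e_l^*+2f_l^*\psi_0(\alpha)}{\alpha-\beta_l^*}\Big)\qquad(l=1,2).
\end{equation}
The product $\psi E_-$ is obtained from $E_-$ by replacing its first row by $(0\,|\,\psi_0)$.

Multiply the last four columns by $U_0+W_0=(\alpha-\beta_1)(\alpha-\beta_2)$. The second and
third rows can then be combined into $(0\,|\,r)$ and $(\pm1\,|\,\alpha r)$. Since
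$U_0(\beta_l)=-W_0(\beta_l)$, the entries of the last two rows become proportional to
\begin{equation}
\frac{U_0(\alpha)U_0^*(\beta)+V_0(\alpha)V_0^*(\beta)-W_0(\alpha)W_0^*(\beta)}{\beta-\alpha}
=\beta\,U_0(\alpha)+\tilde U_0(\alpha),\qquad\beta=\beta_l^* .
\end{equation}
Here the star on a polynomial conjugates its coefficients, and the division is exact at the
four points. With $\theta=(\alpha^2-\sigma)/2$, one finds
\begin{equation}
U_0=2(\theta+d+i\nu\alpha),\qquad\tilde U_0=2(\alpha\theta-d\alpha-i\lambda).
\end{equation}
So the last two rows may be replaced by $(0\,|\,U_0)$ and $(0\,|\,\tilde U_0)$, and the first
row of $E_\pm$ by $(1\,|\,W_0)$.

Modulo $U_0$ and $\tilde U_0$, any function $\phi$ on the four points equals a unique linear
function $\phi_0+\phi_1\alpha$. Put $[\phi,\phi']=\phi_0\phi'_1-\phi_1\phi'_0$. Expansion along
the first column gives, up to a common constant factor, $E_\pm=U\mp W$ and $\psi E_-=V$, with
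\begin{equation}\label{brack}
U=[r,\alpha r],\qquad V=[r,V_0],\qquad W=[r,W_0].
\end{equation}
At the four points $\theta^2=\ep^2$ and, by (\ref{xyp}),
$r=x(1+p\theta)-\alpha y(1-p\theta)$. Using $\theta\equiv-d-i\nu\alpha$ and
$\alpha\theta\equiv d\alpha+i\lambda$, we obtain
\begin{align*}
r&\equiv\xi_0-\xi_1\alpha,\\
\alpha r&\equiv i\lambda px+y\left[d(2-\sigma p)-\sigma+2\ep^2p\right]
+\left[x(1+dp)+i\nu y(2-\sigma p)\right]\alpha .
\end{align*}
Inserting these in (\ref{brack}) gives (\ref{UVW}).

We have assumed that $\ep>0$, and that $\beta_1$, $\beta_2$ differ from each other and from
the four points. Such parameter values are dense. For $\rho>0$ the expressions (\ref{UVW}) and
their derivatives depend continuously on the parameters, including at $\ep=0$, so they solve
the Ernst equations in all cases.

\end{document}
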